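\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\Con}{\ms{Con}}
\newcommand{\Sub}{\ms{Sub}}
\newcommand{\Ty}{\ms{Ty}}
\newcommand{\Tm}{\ms{Tm}}
\newcommand{\Set}{\ms{Set}}
\newcommand{\U}{\ms{U}}
\newcommand{\El}{\ms{El}}
\newcommand{\Id}{\ms{Id}}
\newcommand{\id}{\ms{id}}
\newcommand{\p}{\ms{p}}
\newcommand{\q}{\ms{q}}
\newcommand{\app}{\ms{app}}
\newcommand{\lam}{\ms{lam}}
\newcommand{\refl}{\ms{refl}}
\newcommand{\ttt}{\ms{tt}}
\newcommand{\Pie}{\Pi^{\ms{Ext}}}
\newcommand{\Piinf}{\Pi^{\ms{ext}}}
\newcommand{\ext}{\triangleright}
\newcommand{\defn}{:\equiv}
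\newcommand{\blank}{\mathord{\text{--}}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\title{Term Algebras for Quotient Inductive-Inductive Signatures\\
       by a Logical Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof that every quotient inductive-inductive
signature has an initial algebra, built from the syntax of signatures.

A \emph{quotient inductive-inductive signature} lists sorts, operations and
equations, each of which may depend on the earlier entries. In Kov\'acs's thesis
\cite{thesis}, such a list is a context $\Omega$ in a dependent type theory
called the \emph{theory of signatures} (ToS). The main theorem there
\cite[Sections 4.4 and 5.6]{thesis} says that in an extensional type theory which
has the syntax of ToS, the terms in context $\Omega$ form an $\Omega$-algebra
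which is initial and supports induction, into every universe. It has one version
for infinitary signatures, and one for finitary signatures with sort equations.

The \emph{infinitary} version is the hard one. One would like to turn each
substitution $\nu : \Sub\,\Omega\,\Gamma$ into a $\Gamma$-algebra, by sending
every sort to its set of terms. This operation does not commute with
substitution: the terms of the unit type form a singleton, but they do not form
the unit type. The proofs in \cite{iqiit,thesis} show that it commutes up to
coherent isomorphism. To do so they first build a model of ToS in which contexts
are categories with families that have finite limits, substitutions are weak
morphisms, and types are split isofibrations.

We replace this operation by a \emph{relation} between substitutions and
algebras. A sort is related to any set that is in bijection with its terms. The
relation commutes with substitution strictly, and every substitution is related
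to some algebra. In an algebra related to the identity substitution, each element
is the value of exactly one term, and this property alone implies initiality and
induction. We never compare two algebras by an isomorphism, and we never compose
two algebra morphisms.

\subsection{Overview}

In \textbf{Sections \ref{sec:tos} and \ref{sec:semantics}} we recall the
definitions needed to state the theorem. \textbf{Section \ref{sec:term}} contains
the entire proof for infinitary signatures. In \textbf{Section \ref{sec:sorts}}
we adjust it to finitary signatures with sort equations. In \textbf{Section
\ref{sec:related}} we compare it with earlier work. The proofs use no results
from the literature.

\subsection{Notation and Conventions}

Our metatheory is that of \cite[Section 4.4.1]{thesis}: extensional type theory
with $\top$, $\Sigma$, $\Pi$ and cumulative universes $\Set_i$. Its equality
$\equiv$ satisfies reflection, function extensionality and uniqueness of identity
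proofs (UIP). A \emph{proposition} is a type with at most one element. Existence
is always meant in the sense of $\Sigma$-types, so no choice principle is
involved.

We write $X \simeq Y$ for the type of bijections. Invertibility is a proposition,
so bijections are equal when their underlying functions are. We also
\emph{match on bijections}. Given $e : X \simeq Y$, a function
$f : (y : Y) \to P\,y$ is the same thing as a function $(x : X) \to P\,(e\,x)$.
Thus we may define $f$ by a clause $f\,(e\,x) \defn \ldots$, and we may compare
two such functions at the arguments $e\,x$ only.

\section{Theory of Signatures}
\label{sec:tos}

We fix a level $j$. Throughout, $I$ ranges over $\Set_j$.

\begin{definition}[{\cite[Section 5.1]{thesis}}]
The \textbf{infinitary theory of signatures} has the following components.
\begin{itemize}
\item A category with families (cwf) \cite{dybjer}. Its sorts are $\Con$, $\Sub$,
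  $\Ty$ and $\Tm$. It has identity $\id$, composition $\sigma\circ\delta$,
  substitution $A[\sigma]$ and $t[\sigma]$, the empty context $\bullet$ with
  $\epsilon : \Sub\,\Gamma\,\bullet$, and context extension $\Gamma\ext A$ with
  projections $\p$, $\q$ and pairing $(\sigma,\,t)$.
\item A type $\U$, and a type $\El\,a$ for each $a : \Tm\,\Gamma\,\U$. We call
  terms of $\U$ \emph{codes}.
\item Internal products $\Pi\,a\,B$ for $B : \Ty\,(\Gamma\ext\El\,a)$, and
  external products $\Pie\,I\,B$ for $B : I \to \Ty\,\Gamma$, with
  \begin{align*}
    (\app,\,\lam) : \Tm\,\Gamma\,(\Pi\,a\,B) &\simeq \Tm\,(\Gamma\ext\El\,a)\,B\\
    \Tm\,\Gamma\,(\Pie\,I\,B) &\simeq ((x : I) \to \Tm\,\Gamma\,(B\,x)).
  \end{align*}
\item Codes $\top$, $\Sigma\,a\,b$ for $b : \Tm\,(\Gamma\ext\El\,a)\,\U$,
  $\Id\,t\,u$ for $t,\,u : \Tm\,\Gamma\,(\El\,a)$, and $\Piinf\,I\,b$ for
  $b : I \to \Tm\,\Gamma\,\U$, with
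  \begin{align*}
    \Tm\,\Gamma\,(\El\,\top) &\simeq \top\\
    \Tm\,\Gamma\,(\El\,(\Sigma\,a\,b)) &\simeq
      (u : \Tm\,\Gamma\,(\El\,a)) \times \Tm\,\Gamma\,(\El\,(b[\id,\,u]))\\
    \Tm\,\Gamma\,(\El\,(\Id\,t\,u)) &\simeq (t \equiv u)\\
    \Tm\,\Gamma\,(\El\,(\Piinf\,I\,b)) &\simeq ((x : I) \to \Tm\,\Gamma\,(\El\,(b\,x))).
  \end{align*}
\end{itemize}
All type, code and term formers commute with substitution.
\end{definition}

We write $\sigma^+$ for $(\sigma\circ\p,\,\q)$ and $t\,u$ for
$(\app\,t)[\id,\,u]$, so that
\begin{equation}\label{eq:app}
  \sigma^+\circ(\nu,\,u) \equiv (\sigma\circ\nu,\,u)
  \qquad\qquad
  (\app\,t)[\nu,\,u] \equiv t[\nu]\,u.
\end{equation}
Both kinds of external application are written $t\,x$. We match on terms of
$\Sigma$ and on substitutions into $\Gamma\ext A$ as pairs.

\medskip\noindent\textbf{Assumption.} As in \cite{thesis}, we assume the
\emph{syntax} of ToS: a model with sorts in $\Set_{j+1}$ which supports induction
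into every universe. A \textbf{signature} is a context in the syntax.

\medskip
In an induction on the syntax we must check that the clauses respect the
equations of ToS. This is automatic wherever the motive is a proposition. There
are no equations between contexts, and the \emph{type equations} are the
following.
\begin{alignat*}{2}
  A[\id] &\equiv A \qquad&
  A[\sigma\circ\delta] &\equiv A[\sigma][\delta]\\
  \U[\sigma] &\equiv \U &
  (\Pi\,a\,B)[\sigma] &\equiv \Pi\,(a[\sigma])\,(B[\sigma^+])\\
  (\El\,a)[\sigma] &\equiv \El\,(a[\sigma]) \qquad\qquad&
  (\Pie\,I\,B)[\sigma] &\equiv \Pie\,I\,(\lambda\,x.\,(B\,x)[\sigma])
\end{alignat*}

\begin{example}\label{ex:w}
For $S : \Set_j$ and $P : S \to \Set_j$, the signature of the W-type is, with
named variables,
\[
  \bullet \ext (W : \U) \ext
  \bigl(\mathit{sup} : \Pie\,S\,(\lambda\,s.\,
     \Pi\,(\Piinf\,(P\,s)\,(\lambda\,\_.\,W))\,(\El\,W))\bigr).
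\]
\end{example}

\section{Semantics}
\label{sec:semantics}

The theorem mentions algebras, displayed algebras, morphisms and sections. These
are the four underlying families of the model in \cite[Section 5.2]{thesis}, and
they can be defined directly by the clauses below. In each case the equations of
ToS hold by $\beta\eta$, function extensionality and UIP.

All four interpretations treat the cwf by the same \emph{structural clauses}. The
empty context becomes $\top$ and context extension becomes a $\Sigma$-type.
Substitution of types and terms becomes precomposition. Finally, $\id$, $\circ$,
$\epsilon$, $\p$, $\q$ and $(\sigma,\,t)$ become the identity, composition, the
constant $\ttt$, the two projections and pairing.

\subsection{Algebras and Displayed Algebras}

Let $i,\,k \geq j$. We define a type $\Gamma^A$ of algebras, and for
$\gamma : \Gamma^A$ a type $\Gamma^D\,\gamma$ of displayed algebras. For
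$d : \Gamma^D\,\gamma$ we also define types $A^A\,\gamma$ and $A^D\,\alpha\,d$,
where $\alpha : A^A\,\gamma$, together with
\[
  \sigma^A\,\gamma : \Delta^A \qquad
  t^A\,\gamma : A^A\,\gamma \qquad
  \sigma^D\,d : \Delta^D\,(\sigma^A\,\gamma) \qquad
  t^D\,d : A^D\,(t^A\,\gamma)\,d
\]
for $\sigma : \Sub\,\Gamma\,\Delta$ and $t : \Tm\,\Gamma\,A$. Braces mark implicit
arguments.
{\small
\begin{alignat*}{2}
  \U^A\,\gamma &\defn \Set_i &
  \U^D\,X\,d &\defn X \to \Set_k\\
  (\El\,a)^A\,\gamma &\defn a^A\,\gamma &
  (\El\,a)^D\,\alpha\,d &\defn a^D\,d\,\alpha\\
  (\Pi\,a\,B)^A\,\gamma &\defn (\alpha : a^A\,\gamma) \to B^A\,(\gamma,\alpha) \quad&
  (\Pi\,a\,B)^D\,f\,d &\defn \{\alpha\}(\alpha' : a^D\,d\,\alpha) \to B^D\,(f\,\alpha)\,(d,\alpha')\\
  (\Pie\,I\,B)^A\,\gamma &\defn (x : I) \to (B\,x)^A\,\gamma &
  (\Pie\,I\,B)^D\,f\,d &\defn (x : I) \to (B\,x)^D\,(f\,x)\,d\\
  \top^A\,\gamma &\defn \top &
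  \top^D\,d\,\_ &\defn \top\\
  (\Sigma\,a\,b)^A\,\gamma &\defn (\alpha : a^A\,\gamma) \times b^A\,(\gamma,\alpha) &
  (\Sigma\,a\,b)^D\,d\,(\alpha,\beta) &\defn (\alpha' : a^D\,d\,\alpha) \times b^D\,(d,\alpha')\,\beta\\
  (\Id\,t\,u)^A\,\gamma &\defn (t^A\,\gamma \equiv u^A\,\gamma) &
  (\Id\,t\,u)^D\,d\,\_ &\defn (t^D\,d \equiv u^D\,d)\\
  (\Piinf\,I\,b)^A\,\gamma &\defn (x : I) \to (b\,x)^A\,\gamma &
  (\Piinf\,I\,b)^D\,d\,f &\defn (x : I) \to (b\,x)^D\,d\,(f\,x)
\end{alignat*}}%
In both columns, abstraction, application, pairing, projections and reflexivity
are interpreted by their metatheoretic counterparts. We write $\Gamma^A_i$ and
$\Gamma^D_k$ when the levels matter.

\subsection{Morphisms and Sections}

Morphisms $\blank^M$ and sections $\blank^S$ are given by the same clauses except
at $\U$, so we let $H$ stand for either of $M$ and $S$. The \emph{source} is an
algebra $\gamma_0 : \Gamma^A_i$. If $H$ is $M$, the \emph{target} is some
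$\gamma_1 : \Gamma^A_k$, and $\blank^*$ means $\blank^A$. If $H$ is $S$, the target
is some $\gamma_1 : \Gamma^D_k\,\gamma_0$, and $\blank^*$ means $\blank^D$. We define
types $\Gamma^H\,\gamma_0\,\gamma_1$ and $A^H\,\alpha_0\,\alpha_1\,h$, where
$h : \Gamma^H\,\gamma_0\,\gamma_1$, together with
\[
  \sigma^H\,h : \Delta^H\,(\sigma^A\,\gamma_0)\,(\sigma^*\,\gamma_1)
  \qquad\qquad
  t^H\,h : A^H\,(t^A\,\gamma_0)\,(t^*\,\gamma_1)\,h.
\]
For $\alpha : a^A\,\gamma_0$, let $\pair{h}{\alpha}$ denote $(h,\,\refl)$ at the type
$(\Gamma\ext\El\,a)^H\,(\gamma_0,\,\alpha)\,(\gamma_1,\,a^H\,h\,\alpha)$.
\begin{align*}
  \U^M\,X_0\,X_1\,h &\defn X_0 \to X_1\\
  \U^S\,X_0\,X_1\,h &\defn (\alpha : X_0) \to X_1\,\alpha\\
  (\El\,a)^H\,\alpha_0\,\alpha_1\,h &\defn (a^H\,h\,\alpha_0 \equiv \alpha_1)\\
  (\Pi\,a\,B)^H\,f_0\,f_1\,h &\defn (\alpha : a^A\,\gamma_0) \to
     B^H\,(f_0\,\alpha)\,(f_1\,(a^H\,h\,\alpha))\,\pair{h}{\alpha}\\
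  (\Pie\,I\,B)^H\,f_0\,f_1\,h &\defn (x : I) \to (B\,x)^H\,(f_0\,x)\,(f_1\,x)\,h\\
  (\Sigma\,a\,b)^H\,h\,(\alpha,\,\beta) &\defn (a^H\,h\,\alpha,\;b^H\,\pair{h}{\alpha}\,\beta)\\
  (\Piinf\,I\,b)^H\,h\,f &\defn \lambda\,x.\,(b\,x)^H\,h\,(f\,x)
\end{align*}
The functions $\top^H\,h$ and $(\Id\,t\,u)^H\,h$ are the only ones of their types;
the latter exists by the equations $t^H\,h$ and $u^H\,h$. Terms of $\El$-types are
sent to equality proofs. Application and abstraction for $\Pi$ and $\Pie$ are
determined by $(\app\,t)^H\,\pair{h}{\alpha} \equiv t^H\,h\,\alpha$ and
$(t\,x)^H\,h \equiv t^H\,h\,x$. In particular, for internal application we get
\begin{equation}\label{eq:happ}
  (t\,u)^H\,h \equiv t^H\,h\,(u^A\,\gamma_0).
\end{equation}

\begin{definition}
An algebra $\omega : \Omega^A_i$ is \textbf{initial} at level $k$ if
$\Omega^M\,\omega\,\omega'$ has exactly one element for each $\omega' : \Omega^A_k$.
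It \textbf{supports induction} at level $k$ if $\Omega^S\,\omega\,d$ has an element
for each $d : \Omega^D_k\,\omega$.
\end{definition}

\section{Term Algebras}
\label{sec:term}

From now on $\Omega$ is a fixed signature. We specify its term algebras by a
property.

\begin{definition}\label{def:term}
An algebra $\omega : \Omega^A_i$ is a \textbf{term algebra} if, for every code
$c : \Tm\,\Omega\,\U$, the evaluation map
\[
  (\lambda\,u.\,u^A\,\omega) : \Tm\,\Omega\,(\El\,c) \to c^A\,\omega
\]
is a bijection.
\end{definition}

We first show that a term algebra exists, taking $\blank^A$ at level $j+1$. Then
we show that every term algebra has the required universal properties.

\subsection{Logical Relation}

\begin{lemma}\label{lem:rel}
There is an interpretation $\blank^R$ of the syntax with the following types,
where $\nu : \Sub\,\Omega\,\Gamma$ and $\gamma : \Gamma^A$ are implicit.
\begin{align*}
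  \Gamma^R &: \Sub\,\Omega\,\Gamma \to \Gamma^A \to \Set_{j+1}\\
  A^R &: \Gamma^R\,\nu\,\gamma \to \Tm\,\Omega\,(A[\nu]) \to A^A\,\gamma \to \Set_{j+1}\\
  \sigma^R &: \Gamma^R\,\nu\,\gamma \to \Delta^R\,(\sigma\circ\nu)\,(\sigma^A\,\gamma)\\
  t^R &: (r : \Gamma^R\,\nu\,\gamma) \to A^R\,r\,(t[\nu])\,(t^A\,\gamma)
\end{align*}
On contexts and types it is given by
\begin{align*}
  \bullet^R\,\nu\,\gamma &\defn \top\\
  (\Gamma\ext A)^R\,(\nu,\,t)\,(\gamma,\,\alpha) &\defn
     (r : \Gamma^R\,\nu\,\gamma) \times A^R\,r\,t\,\alpha\\
  (A[\sigma])^R\,r &\defn A^R\,(\sigma^R\,r)\\
  \U^R\,r\,c\,X &\defn (\Tm\,\Omega\,(\El\,c) \simeq X)\\
  (\El\,a)^R\,r\,u\,\alpha &\defn (a^R\,r\,u \equiv \alpha)\\
  (\Pi\,a\,B)^R\,r\,t\,f &\defn (u : \Tm\,\Omega\,(\El\,(a[\nu]))) \to
     B^R\,\pair{r}{u}\,(t\,u)\,(f\,(a^R\,r\,u))\\
  (\Pie\,I\,B)^R\,r\,t\,f &\defn (x : I) \to (B\,x)^R\,r\,(t\,x)\,(f\,x)
\end{align*}
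where $\pair{r}{u}$ denotes
$(r,\,\refl) : (\Gamma\ext\El\,a)^R\,(\nu,\,u)\,(\gamma,\,a^R\,r\,u)$.
\end{lemma}

\begin{proof}
We use induction on the syntax. The rest of the cwf is given by the structural
clauses, and the cwf equations hold by $\beta\eta$.

\smallskip\noindent\textbf{Products.}
By reflection and UIP, every witness of $(\Gamma\ext\El\,a)^R$ has the form
$\pair{r}{u}$. We set
\[
  (\lam\,t)^R\,r\,u \defn t^R\,\pair{r}{u}
  \qquad\qquad
  (\app\,t)^R\,\pair{r}{u} \defn t^R\,r\,u.
\]
These are well-typed by \eqref{eq:app}. They are mutually inverse, so they respect
$\beta$ and $\eta$. For $\Pie$, abstraction and application swap the arguments $r$
and $x$, and are again mutually inverse.

\smallskip\noindent\textbf{Codes.}
For a code $a$ we need a bijection
$a^R\,r : \Tm\,\Omega\,(\El\,(a[\nu])) \simeq a^A\,\gamma$. We set
\begin{align*}
  \top^R\,r\,\_ &\defn \ttt\\
  (\Sigma\,a\,b)^R\,r\,(u,\,v) &\defn (a^R\,r\,u,\;b^R\,\pair{r}{u}\,v)\\
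  (\Piinf\,I\,b)^R\,r\,t &\defn \lambda\,x.\,(b\,x)^R\,r\,(t\,x).
\end{align*}
The first is the specifying bijection of $\top$. The other two are the specifying
bijections followed by a dependent sum, respectively a product, of bijections. For
$\Id\,t\,u$, the domain is in bijection with $t[\nu] \equiv u[\nu]$. By $t^R\,r$ and
$u^R\,r$, the codomain is $a^R\,r\,(t[\nu]) \equiv a^R\,r\,(u[\nu])$. These two
propositions imply each other because $a^R\,r$ is injective, so there is a unique
bijection between them.

\smallskip\noindent\textbf{Terms of $\El$-types.}
For $t : \Tm\,\Gamma\,(\El\,a)$ the goal is $a^R\,r\,(t[\nu]) \equiv t^A\,\gamma$. This
is a proposition, so all equations between such terms are respected, including
equality reflection. If the code is $\top$ or $\Id$, the goal holds because
$a^A\,\gamma$ is a proposition. If it is $\Sigma$, the goal for $t$ is equivalent to
the goals for its two projections. If it is $\Piinf$, the goal for $t$ is
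equivalent to the goals for all $t\,x$. The two directions of these equivalences
interpret the introduction and elimination forms.

\smallskip\noindent\textbf{Substitution laws.}
The structural clauses give
\begin{equation}\label{eq:lift}
  (\sigma^+)^R\,\pair{r}{u} \equiv \pair{\sigma^R\,r}{u}.
\end{equation}
Each type, code and term former uses $r$ only by passing it to its arguments, in
the form $\pair{r}{u}$ for an argument under an internal binder. By
\eqref{eq:lift}, the two sides of its substitution law therefore unfold to the
same expression. For $\Pi$, applied to $r$, $t$ and $f$, that expression is
\[
  (u : \Tm\,\Omega\,(\El\,(a[\sigma\circ\nu]))) \to
  B^R\,\pair{\sigma^R\,r}{u}\,(t\,u)\,(f\,(a^R\,(\sigma^R\,r)\,u)).
\]
For $\Sigma$ it is
$\lambda\,(u,\,v).\,(a^R\,(\sigma^R\,r)\,u,\;b^R\,\pair{\sigma^R\,r}{u}\,v)$, and for
$\lam\,t$ it is $\lambda\,u.\,t^R\,\pair{\sigma^R\,r}{u}$. The law for $\app$ follows
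from the one for $\lam$, and the other formers have no internal binder.
\end{proof}

\subsection{Term Algebra Construction}

\begin{lemma}\label{lem:total}
The relation is total on the left. That is, for all $\Gamma$ and $A : \Ty\,\Gamma$
there are functions
\begin{align*}
  \Gamma^C &: (\nu : \Sub\,\Omega\,\Gamma) \to (\gamma : \Gamma^A) \times \Gamma^R\,\nu\,\gamma\\
  A^C &: (r : \Gamma^R\,\nu\,\gamma)(t : \Tm\,\Omega\,(A[\nu])) \to
     (\alpha : A^A\,\gamma) \times A^R\,r\,t\,\alpha.
\end{align*}
\end{lemma}

\begin{proof}
We use induction on the syntax, with motive $\top$ for substitutions and terms.
\begin{alignat*}{2}
  \bullet^C\,\nu &\defn (\ttt,\,\ttt)\\
  (\Gamma\ext A)^C\,(\nu,\,t) &\defn ((\gamma,\,\alpha),\,(r,\,\rho))
     \quad&&\text{where } (\gamma,\,r) \defn \Gamma^C\,\nu
            \text{ and } (\alpha,\,\rho) \defn A^C\,r\,t\\
  (A[\sigma])^C\,r\,t &\defn A^C\,(\sigma^R\,r)\,t\\
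  \U^C\,r\,c &\defn (\Tm\,\Omega\,(\El\,c),\,\lambda\,u.\,u)\quad\\
  (\El\,a)^C\,r\,u &\defn (a^R\,r\,u,\,\refl)\\
  (\Pi\,a\,B)^C\,r\,t &\defn (f,\,\rho)
     &&\text{where } (f\,(a^R\,r\,u),\;\rho\,u) \defn B^C\,\pair{r}{u}\,(t\,u)\\
  (\Pie\,I\,B)^C\,r\,t &\defn (f,\,\rho)
     &&\text{where } (f\,x,\;\rho\,x) \defn (B\,x)^C\,r\,(t\,x)
\end{alignat*}
In the clause for $\Pi$, we define $f$ by matching on the bijection $a^R\,r$.

We check the type equations. Those for $A[\id]$ and $A[\sigma\circ\delta]$ hold
because $\blank^R$ preserves identity and composition. The clause for $\U$ ignores
$r$. For $\El$ we use $(a[\sigma])^R\,r \equiv a^R\,(\sigma^R\,r)$, and $\Pie$ is
pointwise. For $\Pi$, by \eqref{eq:lift} both sides are the pair $(f,\,\rho)$
determined by
$(f\,(a^R\,(\sigma^R\,r)\,u),\;\rho\,u) \equiv B^C\,\pair{\sigma^R\,r}{u}\,(t\,u)$.
\end{proof}

\emph{Remark.} We do not claim that $\Gamma^C$ commutes with substitution. For
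example, the substitution $(\epsilon,\,\top)$ into $\bullet\ext\U$ is related to the
set $\Tm\,\Omega\,(\El\,\top)$ by Lemma \ref{lem:total}, and to the set $\top$ by
Lemma \ref{lem:rel}. Since $A^C$ accepts \emph{any} related algebra, we never have
to pass from one of these to the other. This is why no transport is needed.

\begin{example}
Let $\Omega$ be the signature of Example \ref{ex:w}. The algebra in
$\Omega^C\,\id$ has the carrier $\Tm\,\Omega\,(\El\,W)$. Its operation sends $s$ and
$f : P\,s \to \Tm\,\Omega\,(\El\,W)$ to the term $\mathit{sup}\,s\,t$, where $t$ is
the $\Piinf$-abstraction of $f$.
\end{example}

\subsection{Recursor and Eliminator Construction}

Let $\omega_0$ be any term algebra, at any level. Let $H$ be $M$ or $S$, and let
$\omega_1$ be a corresponding target at any level $k \geq j$. For a substitution
or term $z$ in context $\Omega$, we write $z_0$ for $z^A\,\omega_0$ and $z_1$ for
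$z^*\,\omega_1$. Both operations commute with pairing and application. By
Definition \ref{def:term}, we may match on an element of $c_0$ as $u_0$, where
$u : \Tm\,\Omega\,(\El\,c)$.

\begin{lemma}\label{lem:exists}
$\Omega^H\,\omega_0\,\omega_1$ has an element.
\end{lemma}

\begin{proof}
We construct the following by induction on the syntax, for all
$\nu : \Sub\,\Omega\,\Gamma$. The required element is then $\Omega^E\,\id$.
\begin{alignat*}{2}
  \Gamma^E\,\nu &: \Gamma^H\,\nu_0\,\nu_1 &
  \sigma^E\,\nu &: \sigma^H\,(\Gamma^E\,\nu) \equiv \Delta^E\,(\sigma\circ\nu)\\
  A^E\,\nu &: (t : \Tm\,\Omega\,(A[\nu])) \to A^H\,t_0\,t_1\,(\Gamma^E\,\nu) \qquad&
  t^E\,\nu &: t^H\,(\Gamma^E\,\nu) \equiv A^E\,\nu\,(t[\nu])
\end{alignat*}
We abbreviate $\Gamma^E\,\nu$ as $h$.

\smallskip\noindent\textbf{Cwf.}
We set
\[
  \bullet^E\,\nu \defn \ttt \qquad
  (\Gamma\ext A)^E\,(\nu,\,t) \defn (h,\,A^E\,\nu\,t) \qquad
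  (A[\sigma])^E\,\nu \defn A^E\,(\sigma\circ\nu),
\]
where the last clause is well-typed by $\sigma^E\,\nu$. The goals for $\id$,
$\epsilon$, $\p$ and $\q$ hold by computation. Those for $\sigma\circ\delta$,
$t[\sigma]$ and $(\sigma,\,t)$ follow by rewriting with the two induction
hypotheses.

\smallskip\noindent\textbf{Universe.}
We set $\U^E\,\nu\,c\,u_0 \defn u_1$. For a code $a$, the equation $a^E\,\nu$ is then
equivalent to
\begin{equation}\label{eq:code}
  a^H\,h\,u_0 \equiv u_1 \qquad\text{for all } u : \Tm\,\Omega\,(\El\,(a[\nu])).
\end{equation}
This is exactly what $(\El\,a)^E\,\nu\,u$ has to provide. By UIP we then have
$(\Gamma\ext\El\,a)^E\,(\nu,\,u) \equiv \pair{h}{u_0}$. The goal for any term of an
$\El$-type also holds by UIP.

\smallskip\noindent\textbf{Codes.}
We prove \eqref{eq:code} for each code former. For $\top$ and $\Id$ it is an
equation in a proposition. For the other two, the induction hypotheses give
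\begin{alignat*}{2}
  (\Sigma\,a\,b)^H\,h\,(u_0,\,v_0)
    &\equiv (a^H\,h\,u_0,\;b^H\,\pair{h}{u_0}\,v_0) &&\equiv (u_1,\,v_1)\\
  (\Piinf\,I\,b)^H\,h\,t_0\,x
    &\equiv (b\,x)^H\,h\,(t\,x)_0 &&\equiv t_1\,x.
\end{alignat*}

\smallskip\noindent\textbf{Products.}
We set
\[
  (\Pi\,a\,B)^E\,\nu\,t\,u_0 \defn B^E\,(\nu,\,u)\,(t\,u)
  \qquad\quad
  (\Pie\,I\,B)^E\,\nu\,t\,x \defn (B\,x)^E\,\nu\,(t\,x).
\]
The first right-hand side has type $B^H\,(t_0\,u_0)\,(t_1\,u_1)\,\pair{h}{u_0}$, which
is the required one by \eqref{eq:code}. For $t : \Tm\,\Gamma\,(\Pi\,a\,B)$, the goal
$t^E\,\nu$ says that
\[
  t^H\,h\,u_0 \equiv B^E\,(\nu,\,u)\,(t[\nu]\,u) \qquad\text{for all } u.
\]
By \eqref{eq:app}, this equation is the goal $(\app\,t)^E\,(\nu,\,u)$. So the goals
for $t$ and for $\app\,t$ are equivalent, which handles both $\app$ and its inverse
$\lam$. Likewise, the goal for a term $t$ of an external product is equivalent to
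the goals for all $t\,x$.

\smallskip\noindent\textbf{Equations.}
The motives for substitutions and terms are propositions, so only the type
equations remain. Those for $A[\id]$ and $A[\sigma\circ\delta]$ follow from the
category laws. The clause for $\U$ ignores $\nu$, the case of $\El$ is UIP, and
$\Pie$ is pointwise. For $\Pi$, both sides send $\nu$, $t$ and $u_0$ to
$B^E\,(\sigma\circ\nu,\,u)\,(t\,u)$, by \eqref{eq:app}.
\end{proof}

\begin{lemma}\label{lem:unique}
Every $s : \Omega^H\,\omega_0\,\omega_1$ is equal to $\Omega^E\,\id$.
\end{lemma}

\begin{proof}
We show by induction on contexts and types that, for all $\nu$ and $t$,
\[
  \Gamma^E\,\nu \equiv \nu^H\,s
  \qquad\qquad
  A^E\,\nu\,t \equiv t^H\,s.
\]
These motives are propositions, and we take $\top$ for substitutions and terms.
The cases of $\bullet$ and $\El$ are equations in propositions. Those of
$\Gamma\ext A$, $A[\sigma]$ and $\Pie$ unfold to the induction hypotheses. For $\U$
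and $\Pi$ we compare the two sides at $u_0$:
\begin{alignat*}{2}
  \U^E\,\nu\,c\,u_0 &\equiv u_1 \equiv c^H\,s\,u_0
    &&\text{by } u^H\,s,\\
  (\Pi\,a\,B)^E\,\nu\,t\,u_0 &\equiv B^E\,(\nu,\,u)\,(t\,u) \equiv (t\,u)^H\,s \equiv t^H\,s\,u_0
    \qquad&&\text{by induction and \eqref{eq:happ}.}
\end{alignat*}
Hence $\Omega^E\,\id \equiv \id^H\,s \equiv s$.
\end{proof}

\begin{theorem}\label{thm:main}
Every infinitary signature $\Omega$ has a term algebra $\omega : \Omega^A_{j+1}$.
Every term algebra is initial and supports induction at every level $k \geq j$,
and the sections given by induction are unique.
\end{theorem}

\begin{proof}
Let $(\omega,\,r) \defn \Omega^C\,\id$, using Lemma \ref{lem:total}. For
$c : \Tm\,\Omega\,\U$ and $u : \Tm\,\Omega\,(\El\,c)$, Lemma \ref{lem:rel} gives
\[
  c^R\,r : \Tm\,\Omega\,(\El\,c) \simeq c^A\,\omega
  \qquad\qquad
  u^R\,r : c^R\,r\,u \equiv u^A\,\omega.
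\]
So evaluation is the bijection $c^R\,r$, and $\omega$ is a term algebra. The rest
follows from Lemmas \ref{lem:exists} and \ref{lem:unique}, taking $H$ to be $M$ for
initiality and $S$ for induction.
\end{proof}

\emph{Remark.} In \cite{thesis}, large elimination is phrased by lifting the
algebra to a level $k \geq j+1$, using cumulativity of algebras. Lifting changes
neither $c^A\,\omega$ nor evaluation. The lifted algebra is thus again a term
algebra, and Theorem \ref{thm:main} covers that phrasing. It also covers the
particular algebra $\Omega^T\,\id$ of \cite[Section 5.6.1]{thesis}, whose definition
includes bijections $c^T\,\id$ and equations $u^T\,\id$ identifying them with
evaluation.

\section{Finitary Signatures}
\label{sec:sorts}

The \textbf{finitary theory of signatures} \cite[Section 4.1]{thesis} omits the
four code formers. In their place it has a type $\Id\,t\,u$ for terms $t$, $u$ of
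an arbitrary type, stable under substitution, with
$\Tm\,\Gamma\,(\Id\,t\,u) \simeq (t \equiv u)$. At the type $\U$ this yields sort
equations. Each of $\blank^A$, $\blank^D$ and $\blank^H$ sends $\Id\,t\,u$ to the
equality of the interpretations of $t$ and $u$. We now assume the syntax of this
theory instead.

\begin{theorem}\label{thm:fin}
Theorem \ref{thm:main} also holds for finitary signatures.
\end{theorem}

\begin{proof}
We drop the cases for code formers, and make the following changes.

In Lemma \ref{lem:rel} we let the relations take values in $\Set_{j+2}$, and set
\[
  \U^R\,r\,c\,X \defn (\Tm\,\Omega\,(\El\,c) \equiv X)
  \qquad\qquad
  (\Id\,t\,u)^R\,r\,\_\,\_ \defn \top.
\]
Wherever $a^R\,r$ was used as a bijection, we use the identity function. We add to
the motive for types that $(\alpha : A^A\,\gamma) \times A^R\,r\,t\,\alpha$ is a
proposition, for all $r$ and $t$. For $\U$ and $\El$ this type is a singleton. For
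$\Id$ we use UIP, and for $A[\sigma]$, $\Pi$ and $\Pie$ we use the induction
hypothesis and function extensionality. In particular the motive for terms is now
a proposition, so equality reflection is respected. Reflexivity and the
substitution law for $\Id$ are trivial.

In Lemma \ref{lem:total}, the witness in $\U^C$ becomes $\refl$. For $\Id\,t\,u$ we
are given a term of $\Id\,(t[\nu])\,(u[\nu])$, so $t[\nu] \equiv u[\nu]$. By $t^R\,r$
and $u^R\,r$, this one term is related to both $t^A\,\gamma$ and $u^A\,\gamma$. The
added motive gives $t^A\,\gamma \equiv u^A\,\gamma$, as required.

In Lemma \ref{lem:exists}, the case of $\Id\,t\,u$ again provides
$t[\nu] \equiv u[\nu]$, and so
\[
  t^H\,h \equiv A^E\,\nu\,(t[\nu]) \equiv A^E\,\nu\,(u[\nu]) \equiv u^H\,h.
\]
All other new obligations in Lemmas \ref{lem:total}--\ref{lem:unique} are equations
in propositions. The proof of Theorem \ref{thm:main} is unchanged.
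\end{proof}

\section{Discussion \& Related Work}
\label{sec:related}

\subsection{Evaluation}

The only earlier proof of the infinitary theorem that we know is due to Kov\'acs
and Kaposi \cite{iqiit}, and is extended with small $\top$ and $\Sigma$ in
\cite{thesis}. We make the same assumptions, and we remove three parts of it.
\begin{itemize}
\item Its term algebra is built by coercing along isomorphisms of algebras. This
  rests on the model of \cite[Section 5.2]{thesis}, with its displayed finite
  limit cwfs, weak morphisms, weak sections and split iso-cleavings, each
  constructed for the type formers of ToS. Lemmas \ref{lem:rel} and
  \ref{lem:total} use only bijections of sets.
\item Its eliminator inspects the bijections produced by the term algebra
  construction. At $\Sigma$ this requires a coherence equation between the
  bijections for two presentations of one code \cite[Section 5.6.2]{thesis}. Lemma
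  \ref{lem:exists} uses only evaluation, for which no such equation arises.
\item It derives initiality from induction, using the identity types and constant
  families of the same model. Here uniqueness is the direct calculation of Lemma
  \ref{lem:unique}.
\end{itemize}
For finitary signatures the original construction is already strict, and only the
third saving applies.

The categorical model of \cite{thesis} gives further results which we do not
reprove, such as finite limits of algebras and the equivalence of initiality and
induction for arbitrary algebras. Our proofs have not been machine-checked.

\subsection{Related Work}

\subsubsection*{Term algebras}

The construction of initial algebras from the syntax of ToS is due to Kaposi,
Kov\'acs and Altenkirch \cite{kka}. So is the device of fixing $\Omega$ and
doing induction on contexts $\Gamma$ equipped with a substitution from $\Omega$.
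Lemma \ref{lem:exists} is their eliminator construction, with the motives of
\cite[Section 4.4.5]{thesis}. What we add to it is the observation that it needs
only Definition \ref{def:term}, even for infinitary signatures. That definition
is a dependently typed form of the ``no junk, no confusion'' criterion from
algebraic specification \cite{mg}.

\subsubsection*{Logical relations}

Lemma \ref{lem:rel} follows the usual pattern of parametricity \cite{bjp} and
gluing \cite{gluing} for dependent types. Relating the elements of a universe by
equivalences is the idea behind the univalent parametricity of Tabareau, Tanter
and Sozeau \cite{tts}. In a similar spirit, Annenkov, Capriotti, Kraus and Sattler
\cite{twolevel} use an auxiliary model with projections to two given ones, to show
that the initial cwf is bi-initial with respect to weak morphisms. The step
particular to the present proof is to obtain the term algebra from the totality of
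such a relation, in Lemma \ref{lem:total}.

\subsubsection*{Other approaches}

Uemura \cite{uemura} characterizes finite generalized algebraic theories by a
2-categorical universal property, which Avrillon et al.\ \cite{twosorts} use to
study their models. Those theories have no infinitary operations. Huang and
Angiuli \cite{fat} treat infinitary arities with a different notion of
presentation, based on cell complexes of cwfs. Fiore, Pitts and Steenkamp
\cite{fps} construct a class of indexed infinitary quotient inductive types from
inductive types, quotients and the choice principle WISC. That concerns reduction
to basic type formers, whereas we assume the syntax of ToS, as \cite{thesis} does.

\end{document}
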